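\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}{{(j)}}
\newcommand{\JJ}{{(j+1)}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title[Stability of the Steiner triod with misorientations]
{A short proof of the exponential stability for a curvature flow of
networks with lattice misorientations}
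\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three grain boundaries move by curvature, with surface tensions that depend
on evolving lattice misorientations and balance at the triple junction.
Kagaya, Mizuno and Takasao proved that, for $H^2$ data near equilibrium, this
flow exists globally, becomes smooth and converges exponentially to the
Steiner triod. This paper gives a short, self-contained proof of their
theorem. A suitable parametrization makes the boundary conditions for the
tangent angle linear and independent of time. Existence, smoothing and decay
then follow from one application of the implicit function theorem on the
whole time half-line.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Mullins \cite{Mu} and Herring \cite{He}, the grain
boundaries of a planar polycrystal form a network which moves by curvature,
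and the surface tensions are in balance at each junction. The tension of a
boundary depends on the misorientation, that is, on the difference between
the lattice orientations on its two sides. Epshteyn, Liu and Mizuno
\cite{ELM1} derived a model in which the orientations evolve together with the
network. For three curves $\Gamma^\J_t$ of lengths $L^\J(t)$ and three
orientations $\alpha^\J(t)\in\R$, it dissipates the energy
\[
 E(t)=\sum_{j=1}^3\sigma(\Delta^\J\alpha(t))L^\J(t),\qquad
 \Delta^\J\alpha:=\alpha^{(j-1)}-\alpha^\J ,
\]
where $\sigma$ is a given function and indices are read modulo $3$.

We study the version of this model with the Herring condition. Let
$\xi^\J(\cdot,t):[0,1]\to\R^2$ be a regular parametrization of $\Gamma^\J_t$,
running from a fixed point $P^\J$ to the junction $\vec a(t)$. Write $\tau^\J$
for its unit tangent. The normal velocity $V^\J$ and the curvature $\kappa^\J$
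refer to the normal obtained by turning $\tau^\J$ counterclockwise through
$\pi/2$. The equations are
\begin{align}
 &V^\J=\sigma(\Delta^\J\alpha)\kappa^\J\quad\text{on }\Gamma_t^\J,
   \label{eq-curve}\\
 &\pt\alpha^\J=-\gamma\{\sigma'(\Delta^\JJ\alpha)L^\JJ
   -\sigma'(\Delta^\J\alpha)L^\J\},\label{eq-alpha}\\
 &\xi^{(1)}(1,t)=\xi^{(2)}(1,t)=\xi^{(3)}(1,t)=\vec a(t),\label{bc-conc}\\
 &\sum_{j=1}^3\sigma(\Delta^\J\alpha)\tau^\J=0\quad\text{at }\vec a(t),
   \label{bc-angle}\\
 &\xi^\J(0,t)=P^\J.\label{bc-end}
\end{align}

For constant $\sigma$, short-time existence goes back to Bronsard and Reitich
\cite{BR}. Mantegazza, Novaga and Tortorelli \cite{MNT} developed energy
estimates of all orders, and G\"o\ss wein, Menzel and Pluda \cite{GMP} proved
well-posedness and smoothing in Sobolev classes. Magni, Mantegazza and Novaga
\cite{MMN} showed that a triod converges to the Steiner triod if none of its
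lengths degenerates. Flows starting near an equilibrium were treated by
Kinderlehrer and Liu \cite{KL} with Solonnikov-type estimates, by Garcke,
Kohsaka and \v Sev\v covi\v c \cite{GKS} with an energy method, and by Pluda
and Pozzetta \cite{PP} with a \L ojasiewicz--Simon inequality. The
orientations do not evolve in these works.

The long time behavior of \eqref{eq-curve}--\eqref{bc-end} was studied by
Kagaya, Mizuno and Takasao \cite{KMT} under the following assumptions.
\begin{itemize}
\item[(A1)] $\gamma>0$, and $\sigma\in C^\infty(\R)$ is positive.
\item[(A2)] All angles of the triangle $P^{(1)}P^{(2)}P^{(3)}$ are smaller
than $2\pi/3$.
\item[(A3)] $\sigma'(0)=0$, and $\sigma''>0$ on $\R$.
\end{itemize}
By (A2), the Fermat point lies inside the triangle, and the segments joining
it to the points $P^\J$ meet at angles $2\pi/3$. They form the Steiner triod.
Denote their affine parametrizations by $\xi^\J_\infty$. Our purpose is to
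give a short proof of the main theorem of \cite{KMT} (Theorem 1.2 in the arXiv
version), in the following form.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}. There is $\delta>0$ such that for every $m>0$ there
is $\eps>0$ with the following property. Let $\Gamma_0^\J$, $j=1,2,3$, be
regular $H^2$ curves from $P^\J$ to a common point $\vec a(0)$, and let
$\alpha_0\in\R^3$. Suppose that these data satisfy \eqref{bc-angle} and
\begin{equation}\label{small}
 E(0)\le\sigma(0)m,\qquad
 \sum_{j=1}^3\Big\{(\Delta^\J\alpha_0)^2+\int_{\Gamma_0^\J}
 \big(\sigma(\Delta^\J\alpha_0)\kappa_0^\J\big)^2\,ds\Big\}\le\eps .
\end{equation}
Then \eqref{eq-curve}--\eqref{bc-end} has a global solution starting from
these data, with
\[
 \xi^\J\in C([0,\infty);H^2(0,1))\cap C^\infty([0,1]\times(0,\infty)),\qquad
 \alpha^\J\in C([0,\infty))\cap C^\infty((0,\infty)).
\]
Moreover, with $\bar\alpha=(\alpha_0^{(1)}+\alpha_0^{(2)}+\alpha_0^{(3)})/3$,
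for all integers $k,n\ge0$ there is $C_{k,n}$ such that
\begin{equation}\label{decay}
 \big\|\pt^k(\xi^\J(\cdot,t)-\xi_\infty^\J)\big\|_{C^n([0,1])}
 +\big|\pt^k(\alpha^\J(t)-\bar\alpha)\big|\le C_{k,n}e^{-\delta t}
 \qquad\text{for }t\ge1 .
\end{equation}
\end{theorem}

The statement in \cite{KMT} concerns one suitable $m$, whereas here $m$ is
arbitrary. The proof there begins with a short-time theory in H\"older spaces,
with complementing and compatibility conditions. It continues with decay
estimates for the misorientations and the curvatures, and with energy
estimates for all derivatives of the curvatures, which require junction
identities of every order. Finally, $H^2$ data are reached by approximation.
None of these steps is needed below. In particular, the short-time theorem of
\cite{KMT} is neither used nor reproved. Apart from the calculus of Sobolev
functions, we use only the implicit and inverse function theorems in Banach
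spaces and an eigenfunction expansion.

As in \cite{KMT}, the main unknown is the tangent angle. The simplification
comes from two observations. First, we parametrize each curve so that its
speed at the junction is the \emph{square of its surface tension}. After a
shift depending on $\alpha$, the three angles then form a continuous function
on the Steiner triod which obeys the Kirchhoff condition. Hence the angles lie
in a fixed linear space, and the linearized equation is the heat equation on a
tree. Second, it suffices to solve the spatial derivative of \eqref{eq-curve}
\emph{modulo constants}, because the Herring condition forces the constant to
vanish. This removes the zero eigenvalue of the heat equation, and the
tangential velocity never has to be computed.

The remaining ideas are known. Solving in exponentially weighted spaces on the
half-line is a standard approach to linearized stability; see
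\cite[Chapter 9]{Lu}, and \cite{AAG} for nonlinear boundary conditions.
Regularity in time is obtained by Angenent's parameter trick \cite{An}, which
was applied to networks in \cite{GMP}; on the half-line it also gives the
decay of all time derivatives. Lemma \ref{lem:data} is a quantitative form of
the calibration argument for the Steiner triod (cf.\ \cite{LM}). The summation
by parts in \eqref{B} is the one behind the dissipation of the orientations in
\cite{ELM1,ELM2,KMT}. For the related model with triple junction drag we refer
to \cite{ELM1,ELM2,YE}.

Section \ref{sec:reform} introduces the parametrization and represents the
initial data in it. The global solution is constructed in Section
\ref{sec:exist}. In Section \ref{sec:higher} we prove its smoothness and decay,
and conclude the proof of Theorem \ref{thm:main}.

\section{Re-formulation of the problem}\label{sec:reform}

We assume (A1)--(A3) from now on and make three normalizations. Replacing
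$\sigma$ by $\sigma/\sigma(0)$ and $t$ by $\sigma(0)t$, we may assume
$\sigma(0)=1$, so that $\sigma\ge1$. Subtracting $\bar\alpha$ from all
orientations, we may assume $\bar\alpha=0$, and we look for $\alpha(t)$ in
\[
 \R^3_0:=\{\alpha\in\R^3:\alpha^{(1)}+\alpha^{(2)}+\alpha^{(3)}=0\}.
\]
On this space $\sum_j(\Delta^\J\alpha)^2=3|\alpha|^2$. Finally, we identify
$\R^2$ with $\CC$, with inner product
$\langle p,q\rangle=\operatorname{Re}(p\bar q)$, and put the Fermat point at
the origin. Then
\[
 P^\J=-\ell^\J\tau_\infty^\J,\qquad \ell^\J>0,\qquad |\tau_\infty^\J|=1,\qquad
 \sum_{j=1}^3\tau_\infty^\J=0 .
\]
We parametrize the $j$th curve over $[0,\ell^\J]$ instead of $[0,1]$, so that
$\xi^\J_\infty(x)=P^\J+x\tau_\infty^\J$. We abbreviate
$\sigma^\J:=\sigma(\Delta^\J\alpha)$. By (A3), $\sigma^\J=1+O(|\alpha|^2)$.

\subsection{Parametrization of the triod}

The Herring condition determines the three tangents at the junction up to a
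common rotation.

\begin{lemma}\label{lem:herring}
There are smooth real functions $\varphi^\J(\alpha)=O(|\alpha|^2)$, defined
near $0\in\R^3_0$, such that for all sufficiently small $\alpha\in\R^3_0$ and
$\omega\in\R^3$,
\[
 \sum_{j=1}^3\sigma^\J e^{i(\varphi^\J(\alpha)+\omega^\J)}\tau_\infty^\J=0
 \quad\Longleftrightarrow\quad\omega^{(1)}=\omega^{(2)}=\omega^{(3)} .
\]
\end{lemma}

\begin{proof}
Consider the equation $\sum_js^\J e^{i\theta^\J}\tau_\infty^\J=0$ with
$\theta^{(1)}=0$. It holds at $s=(1,1,1)$, $\theta=0$, where the derivatives
with respect to $\theta^{(2)},\theta^{(3)}$ are the independent vectors
$i\tau_\infty^{(2)},i\tau_\infty^{(3)}$. So for $s$ near $(1,1,1)$ it has a
unique small solution $\theta(s)$, which is smooth in $s$. Put
$\varphi(\alpha):=\theta(\sigma^{(1)},\sigma^{(2)},\sigma^{(3)})$. The
equivalence follows from the uniqueness after division by $e^{i\omega^{(1)}}$.
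\end{proof}

For triples $u=(u^{(1)},u^{(2)},u^{(3)})$ of real functions, let
$H:=\prod_jL^2(0,\ell^\J)$ and
\begin{align*}
 \cV&:=\Big\{u\in\prod_jH^1(0,\ell^\J):
   u^{(1)}(\ell^{(1)})=u^{(2)}(\ell^{(2)})=u^{(3)}(\ell^{(3)})\Big\},\\
 \cD&:=\Big\{u\in\cV\cap\prod_jH^2(0,\ell^\J):
   \px u^\J(0)=0\text{ for all }j,\ \ \sum_j\px u^\J(\ell^\J)=0\Big\}.
\end{align*}
We identify $c\in\R$ with the constant triple $(c,c,c)\in\cD$. Let $\Pi$ be
the orthogonal projection of $H$ whose kernel is this line of constants.

\begin{definition}\label{def:para}
To a small element $z=(u,\mu,\alpha)$ of $Z:=\cV\times\R^3\times\R^3_0$ we
associate the orientations $\alpha$ and the three curves
\begin{equation}\label{para}
\begin{gathered}
 \xi^\J(x):=P^\J+\int_0^x\rho^\J\tau^\J\,d\tilde x,\qquad 0\le x\le\ell^\J,\\
 \rho^\J:=(\sigma^\J)^2+(\ell^\J-x)\mu^\J,\qquad
 \tau^\J:=e^{i(\varphi^\J(\alpha)+u^\J)}\tau_\infty^\J .
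\end{gathered}
\end{equation}
Here $z$ is taken so small that $1/2\le\rho^\J\le2$. We also set
\[
 K(z):=\big(\xi^{(1)}(\ell^{(1)})-\xi^{(2)}(\ell^{(2)}),\
 \xi^{(2)}(\ell^{(2)})-\xi^{(3)}(\ell^{(3)})\big)\in\CC^2 .
\]
\end{definition}

The curve $\xi^\J$ has speed $\rho^\J$ and unit tangent $\tau^\J$, and its
curvature and length are
\begin{equation}\label{kL}
 \kappa^\J=\px u^\J/\rho^\J,\qquad
 L^\J=(\sigma^\J)^2\ell^\J+\tfrac12(\ell^\J)^2\mu^\J .
\end{equation}
The Steiner triod corresponds to $z=0$. Conditions \eqref{bc-angle} and
\eqref{bc-end} hold for every $z$, and \eqref{bc-conc} reads $K(z)=0$. The
speed was chosen so that
\begin{equation}\label{kirchhoff}
 \sum_{j=1}^3(\sigma^\J)^2\kappa^\J(\ell^\J)=\sum_{j=1}^3\px u^\J(\ell^\J)=0
 \qquad\text{if }u\in\cD .
\end{equation}

Since $H^1$ of an interval is a Banach algebra, $\rho^\J\tau^\J\in H^1$
depends smoothly on $z$, and
\begin{equation}\label{expansion}
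 \rho^\J\tau^\J=\big(1+(\ell^\J-x)\mu^\J+iu^\J\big)\tau_\infty^\J+O(\|z\|^2).
\end{equation}
Thus $K$ is smooth, and its derivative at $0$ is
\[
 K_0(u,\mu):=(p^{(1)}-p^{(2)},\,p^{(2)}-p^{(3)}),\qquad
 p^\J:=\Big(\tfrac12(\ell^\J)^2\mu^\J+i\int_0^{\ell^\J}u^\J\,dx\Big)
 \tau_\infty^\J .
\]
Note that $K_0$ is bounded on $H\times\R^3$. The next lemma says that the
constraint $K=0$ determines $\mu$ and the mean value of $u$.

\begin{lemma}\label{lem:K}
The map $\R\times\R^3\ni(c,\mu)\mapsto K_0(c,\mu)\in\CC^2$ is bijective. The
map $z\mapsto(\Pi u,\alpha,K(z))$ is injective on a neighborhood of $0$ in $Z$.
\end{lemma}

\begin{proof}
If $K_0(c,\mu)=0$, the three $p^\J$ equal one vector $p$, and
$\langle p,i\tau_\infty^\J\rangle=c\ell^\J$. Summing over $j$ gives $c=0$. Then
$p$ is orthogonal to every $i\tau_\infty^\J$, so $p=0$ and $\mu=0$. Both spaces
have real dimension four, which proves the first claim. It follows that
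$z\mapsto(\Pi u,\alpha,K_0(u,\mu))$ is an isomorphism of $Z$ onto
$\Pi\cV\times\R^3_0\times\CC^2$, and the inverse function theorem gives the
second claim.
\end{proof}

\subsection{Closeness of the initial data to the equilibrium}

We next check that Definition \ref{def:para} covers all initial data allowed
in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:data}
Let $m>0$. If $\eps$ is sufficiently small, any initial data as in Theorem
\ref{thm:main} are represented through \eqref{para} by some
$z_0=(u_0,\mu_0,\alpha_0)\in Z$ with $K(z_0)=0$ and
$\|z_0\|_Z\le C\eps^{1/4}$. The constant $C$ depends only on $m$, $\sigma$ and
the points $P^\J$.
\end{lemma}

\begin{proof}
We omit the reference to $t=0$. By \eqref{small} and $\sigma\ge1$, we have
$L^\J\le m$, $|\alpha|^2\le\eps$, $\sigma^\J=1+O(\eps)$ and
$\int|\kappa^\J|\,ds\le(m\eps)^{1/2}$. Let $T^\J$ be the unit tangent of
$\Gamma^\J$ at the junction. Integrating the tangent along $\Gamma^\J$, and
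using \eqref{bc-angle}, we obtain
\begin{equation}\label{chord}
 \vec a=L^\J T^\J-\ell^\J\tau_\infty^\J+O(\eps^{1/2}),\qquad
 \sum_{j=1}^3(T^\J-\tau_\infty^\J)=O(\eps).
\end{equation}
In particular $\vec a=O(1)$. Take the inner product of the first relation with
$T^\J-\tau_\infty^\J$ and sum over $j$. Since $T^\J$ and $\tau_\infty^\J$ are
unit vectors, the result is
\[
 \frac12\sum_{j=1}^3(L^\J+\ell^\J)\,|T^\J-\tau_\infty^\J|^2=O(\eps^{1/2}).
\]
Hence $T^\J=\tau_\infty^\J+O(\eps^{1/4})$, and \eqref{chord} gives
$\vec a=(L^\J-\ell^\J)\tau_\infty^\J+O(\eps^{1/4})$ for each $j$. Any two of the
$\tau_\infty^\J$ are independent, so $L^\J-\ell^\J=O(\eps^{1/4})$.

Now define $\mu$ by the second formula in \eqref{kL}. Then
$\mu=O(\eps^{1/4})$ and $\int_0^{\ell^\J}\rho^\J\,dx=L^\J$, so we can
parametrize $\Gamma^\J$ over $[0,\ell^\J]$ with speed $\rho^\J$. Its tangent
has the form in \eqref{para} with $u^\J\in H^1$,
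$u^\J(\ell^\J)=O(\eps^{1/4})$ and
\[
 \int_0^{\ell^\J}(\px u^\J)^2\,dx=\int_{\Gamma^\J}\rho^\J(\kappa^\J)^2\,ds
 \le2\eps .
\]
Thus $\|u^\J\|_{H^1}=O(\eps^{1/4})$. Lemma \ref{lem:herring} and
\eqref{bc-angle} give $u\in\cV$, and $K=0$ because the curves end at a common
point.
\end{proof}

\section{Global existence theory in a weighted setting}\label{sec:exist}

In this section we solve the problem on $[0,\infty)$ in one step, in a space
of exponentially decaying functions.

\subsection{Linearized system}

Let $A$ be the nonnegative self-adjoint operator in $H$ associated with the
closed form $\sum_j\int\px u^\J\px v^\J\,dx$ on $\cV$. Integration by parts
shows that $A=-\px^2$ with domain $\cD$; this is the Kirchhoff Laplacian of the
Steiner triod (see \cite{BK}). Since $\cV$ is compactly embedded in $H$, the
spectral theorem gives an orthonormal basis of eigenfunctions with eigenvalues
$\lambda_0\le\lambda_1\le\cdots$. If $u_k$ are the coefficients of $u$ in this
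basis, then $H$, $\cV$ and $\cD$ are characterized, with equivalent norms, by
the finiteness of $\sum_k(1+\lambda_k)^qu_k^2$ for $q=0,1,2$, respectively. By
the junction condition in $\cV$, the kernel of $A$ is the line of constants.
Hence $0=\lambda_0<\lambda_1$.

Using \eqref{kL}, we write \eqref{eq-alpha} as $\pt\alpha+G(\mu,\alpha)=0$.
The map $G$ is smooth and takes values in $\R^3_0$. Since $\sigma'(0)=0$, we
have $G(\mu,0)=0$, and the derivative of $G$ at the origin is
$(\mu,\alpha)\mapsto B\alpha$ with
$(B\alpha)^\J=\gamma\sigma''(0)(\ell^\JJ\Delta^\JJ\alpha-\ell^\J\Delta^\J\alpha)$.
Summation by parts gives
\begin{equation}\label{B}
 B\alpha\cdot\tilde\alpha
 =\gamma\sigma''(0)\sum_{j=1}^3\ell^\J\,\Delta^\J\alpha\,\Delta^\J\tilde\alpha ,
\end{equation}
so $B$ is symmetric and positive definite on $\R^3_0$. We fix $\delta>0$
smaller than $\lambda_1$ and than both eigenvalues of $B$.

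\begin{definition}
For a Hilbert space $N$, let $L^2_\delta(N)$ be the $L^2$ space of $N$-valued
functions on $(0,\infty)$ for the measure $e^{2\delta t}dt$, and let
$H^1_\delta(N):=\{f\in L^2_\delta(N):\pt f\in L^2_\delta(N)\}$. We give
\begin{align*}
 X&:=\big(H^1_\delta(H)\cap L^2_\delta(\cD)\big)\times H^1_\delta(\R^3)
    \times H^1_\delta(\R^3_0),\\
 Y&:=L^2_\delta(\Pi H)\times L^2_\delta(\R^3_0)\times H^1_\delta(\CC^2)
    \times\Pi\cV\times\R^3_0
\end{align*}
their natural Hilbert norms, and define a bounded operator $\cL:X\to Y$ by
\[
 \cL(u,\mu,\alpha):=\big(\Pi(\pt u+Au),\ \pt\alpha+B\alpha,\ K_0(u,\mu),\
 \Pi u(0),\ \alpha(0)\big).
\]
\end{definition}

The values at $t=0$ make sense by the first part of the following lemma.

\begin{lemma}\label{lem:linear}
Every $z\in X$ belongs to $C([0,\infty);Z)$ and satisfies
\begin{equation}\label{trace}
 \|z(t)\|_Z\le Ce^{-\delta t}\|z\|_X\qquad\text{for }t\ge0 .
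\end{equation}
The operator $\cL$ is an isomorphism.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(0,\infty)$. The coefficients
$w_k\in H^1(0,\infty)$ of $e^{\delta t}u$ satisfy
\[
 (1+\lambda_k)\sup_tw_k(t)^2\le2(1+\lambda_k)\|w_k\|\,\|w_k'\|
 \le\|w_k'\|^2+(1+\lambda_k)^2\|w_k\|^2 .
\]
Summing over $k$, we see that the eigenfunction series of $e^{\delta t}u$
converges in $\cV$ uniformly in $t$, with the bound required in \eqref{trace}.
For $\mu$ and $\alpha$ we use $H^1(0,\infty)\subset C_b([0,\infty))$.

We now solve $\cL z=(f,g,h,v_0,\alpha_0)$. Write $u=v+c$ with $v=\Pi u$. The
first and fourth equations read $\pt v+Av=f$ and $v(0)=v_0$. If $f_k$ are the
coefficients of $e^{\delta t}f$, this means
\[
 w_k'+(\lambda_k-\delta)w_k=f_k\qquad(k\ge1)
\]
with $w_k(0)$ prescribed. As $\lambda_k>\delta$, the unique solution lies in
$H^1(0,\infty)$. Squaring the equation and integrating, we find
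\[
 \|w_k'\|^2+(\lambda_k-\delta)^2\|w_k\|^2
 =\|f_k\|^2+(\lambda_k-\delta)w_k(0)^2 .
\]
Since $\lambda_k-\delta$ is comparable to $1+\lambda_k$ for $k\ge1$, summation
gives a unique solution $v\in H^1_\delta(\Pi H)\cap L^2_\delta(\cD)$. The same
argument with $B$ in place of $A$ determines $\alpha$. The remaining equation
is
\[
 K_0(c,\mu)=h-K_0(v,0)\in H^1_\delta(\CC^2),
\]
and by Lemma \ref{lem:K} it has a unique solution
$(c,\mu)\in H^1_\delta(\R\times\R^3)$. Each step is bounded in terms of the
data.
\end{proof}

\subsection{Global existence}

For small $z\in X$, let $\xi^\J(\cdot,t)$ be the curves associated with
$z(t)$. For $r\in\R$ we put
\begin{gather*}
 W^\J:=V^\J-r\sigma^\J\kappa^\J
 =\langle\pt\xi^\J,i\tau^\J\rangle-r\,\frac{\sigma^\J}{\rho^\J}\,\px u^\J,\\
 F(r,z):=\big(\Pi\px W,\ \pt\alpha+rG(\mu,\alpha),\ K(z),\ \Pi u(0),\
 \alpha(0)\big).
\end{gather*}
Our flow corresponds to $r=1$. The parameter $r$ accounts for a dilation of
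time and will be used in Section \ref{sec:higher}.

\begin{lemma}\label{lem:smooth}
There is a neighborhood $U$ of $0$ in $X$ such that
$W^\J:\R\times U\to L^2_\delta(H^1(0,\ell^\J))$ and $F:\R\times U\to Y$ are
smooth. Moreover $F(1,0)=0$ and $D_zF(1,0)=\cL$.
\end{lemma}

\begin{proof}
Fix $j$, let $I=(0,\ell^\J)$, and set
$\cA:=H^1_\delta(L^2(I))\cap L^\infty(0,\infty;H^1(I))$. Elements of $\cA$ are
bounded functions of $(x,t)$. Hence, by the product rule, multiplication is a
bounded bilinear map
\begin{equation}\label{products}
 (\R\oplus\cA)\times\cA\to\cA\qquad\text{and}\qquad
 (\R\oplus\cA)\times L^2_\delta(H^1(I))\to L^2_\delta(H^1(I)).
\end{equation}
Let $g\in C^\infty(\R^d)$. By the chain rule and the local Lipschitz
continuity of $g$, the map $f\mapsto g(f)-g(0)$ sends bounded subsets of
$\cA^d$ to bounded subsets of $\cA$. Taylor's formula reads
\[
 g(f+h)=g(f)+\nabla g(f)\cdot h+\sum_{p,q}g_{pq}(f,h)h_ph_q
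\]
with smooth $g_{pq}$, and by what was just said the last sum is
$O(\|h\|^2)$ in $\cA$. So our map is differentiable, with derivative
$h\mapsto\nabla g(f)\cdot h$. The same holds for all partial derivatives of
$g$, and by induction the map is smooth.

By \eqref{trace}, the functions $u^\J$, $(\ell^\J-x)\mu^\J$ and the components
of $\mu$ and $\alpha$ are bounded linear images in $\cA$ of $z\in X$. The real
components of
\[
 \rho^\J\tau^\J-\tau_\infty^\J,\qquad\tau^\J-\tau_\infty^\J,\qquad
 \sigma^\J/\rho^\J-1,\qquad G(\mu,\alpha)
\]
are functions of these quantities which are smooth near the origin and vanish
there. After a cut-off, the preceding paragraph shows that they depend
smoothly on small $z$, with values in $\cA$. Integrating the first one in $x$,
we see that $\xi^\J-\xi_\infty^\J\in H^1_\delta(H^1(I))$ is smooth in $z$.
Therefore so are $K(z)\in H^1_\delta(\CC^2)$ and
$\pt\xi^\J\in L^2_\delta(H^1(I))$. Since $\px u^\J\in L^2_\delta(H^1(I))$, the
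second product in \eqref{products} gives the smoothness of $W^\J$, and hence
of $F$.

Clearly $F(1,0)=0$. The derivatives above are computed pointwise, so by
\eqref{expansion} the linear part of $W^\J$ at $r=1$, $z=0$ is
$\int_0^x\pt u^\J\,d\tilde x-\px u^\J$. Its $x$-derivative is the $j$th
component of $\pt u+Au$. The linear parts of $G$ and $K$ are $B$ and $K_0$.
\end{proof}

By Lemmas \ref{lem:linear} and \ref{lem:smooth}, the map
$(r,y,z)\mapsto F(r,z)-y$ is smooth, vanishes at $(1,0,0)$, and has an
invertible $z$-derivative there. The implicit function theorem therefore gives
the following.

\begin{proposition}\label{prop:IFT}
There are $R>0$, $\eta\in(0,1)$ and a smooth map $(r,y)\mapsto S(r,y)\in X$,
defined for $|r-1|<\eta$ and $\|y\|_Y<\eta$, such that $S(r,y)$ is the unique
solution $z$ of $F(r,z)=y$ in the ball $\{\|z\|_X<R\}\subset U$. In particular
$S(1,0)=0$.
\end{proposition}

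We now show that nothing was lost by replacing $W$ with $\Pi\px W$.

\begin{lemma}\label{lem:flow}
Let $z\in U$, and suppose that the first three components of $F(1,z)$ vanish.
Then \eqref{eq-curve}--\eqref{bc-end} hold for almost every $t>0$.
\end{lemma}

\begin{proof}
Only \eqref{eq-curve}, that is $W=0$, needs proof. For almost every $t$ we have
$u(t)\in\cD$ and $\px W^\J=b(t)$, where $b(t)$ depends neither on $x$ nor on
$j$. At $x=0$ both $\pt\xi^\J$ and $\px u^\J$ vanish, so $W^\J=b(t)x$. Since
$K(z)=0$, the three velocities $\pt\xi^\J(\ell^\J,t)$ equal $\pt\vec a(t)$.
Thus, by \eqref{bc-angle} and \eqref{kirchhoff},
\[
 b(t)\sum_{j=1}^3\sigma^\J\ell^\J
 =\Big\langle\pt\vec a,\ i\sum_{j=1}^3\sigma^\J\tau^\J(\ell^\J)\Big\rangle
 -\sum_{j=1}^3(\sigma^\J)^2\kappa^\J(\ell^\J)=0 .
\]
Hence $b(t)=0$.
\end{proof}

\section{Smoothing and higher order decay}\label{sec:higher}

In this section we consider a solution
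\begin{equation}\label{solution}
 z=S(1,y),\qquad y=(0,0,0,v_0,\alpha_0),\qquad\|y\|_Y<\eta,\qquad\|z\|_X<R/2 .
\end{equation}
Its time derivatives are controlled by the dependence of $S$ on $r$.

\begin{lemma}\label{lem:time}
We have $z\in C^\infty((0,\infty);Z)$, and
$\|\pt^kz(t)\|_Z\le C_kt^{-k}e^{-\delta t}$ for all $k\ge0$ and $t>0$.
\end{lemma}

\begin{proof}
For $1\le r<1+\eta$ let $z_r(t):=z(rt)$. Because
$e^{2\delta t}\le e^{2\delta rt}$, a change of variables gives
$\|z_r\|_X\le\sqrt r\,\|z\|_X<R$. The first two components of $F(r,z_r)$ at
time $t$ are $r$ times those of $F(1,z)$ at time $rt$, so they vanish. Also
$K(z_r)=0$ and $z_r(0)=z(0)$. Thus $F(r,z_r)=y$, and the uniqueness in
Proposition \ref{prop:IFT} yields
\[
 z(rt)=S(r,y)(t)\qquad\text{for }1\le r<1+\eta,\ t\ge0 .
\]
By \eqref{trace}, the right-hand side is a smooth $Z$-valued function of $r$
for each $t$. So $z$ is smooth on each interval $(t,(1+\eta)t)$, and these
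intervals cover $(0,\infty)$. Differentiating $k$ times from the right at
$r=1$, we obtain $t^k\pt^kz(t)=(\partial_r^kS(1,y))(t)$. It remains to apply
\eqref{trace} to $\partial_r^kS(1,y)\in X$.
\end{proof}

The spatial derivatives can now be read off from the equation.

\begin{proposition}\label{prop:space}
For $n\ge0$, let $\cE_n$ be the space of all
$f\in C^\infty((0,\infty);C^n([0,\ell^\J]))$ such that
$\sup_{t\ge1}e^{\delta t}\|\pt^kf(t)\|_{C^n}<\infty$ for every $k\ge0$. Then
$u^\J$ and $\xi^\J-\xi_\infty^\J$ belong to $\cE_n$ for every $n$.
\end{proposition}

\begin{proof}
The space $\cE_n$ is stable under $\pt$, under products, and under composition
with smooth functions vanishing at the origin. By Lemma \ref{lem:time},
$(\ell^\J-x)\mu^\J$ and the components of $\alpha$ lie in every $\cE_n$, and
$u^\J\in\cE_0$.

Suppose that $u^\J\in\cE_n$. By \eqref{para}, the functions
$\tau^\J-\tau_\infty^\J$, $\rho^\J/\sigma^\J-1$ and $\xi^\J-\xi_\infty^\J$ lie
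in $\cE_n$, and hence so does $\pt\xi^\J$. By Lemma \ref{lem:flow},
\[
 \px u^\J=\frac{\rho^\J}{\sigma^\J}\,\langle\pt\xi^\J,i\tau^\J\rangle
\]
for almost every $t$. Both sides are continuous in $t>0$ with values in $L^2$,
so the identity holds for every $t>0$. Therefore $\px u^\J\in\cE_n$, and thus
$u^\J\in\cE_{n+1}$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $m$, let $z_0=(u_0,\mu_0,\alpha_0)$ be as in Lemma \ref{lem:data}, and
put
\[
 y:=(0,0,0,\Pi u_0,\alpha_0),\qquad z:=S(1,y).
\]
The norms $\|z_0\|_Z$, $\|y\|_Y$, $\|z\|_X$ and $\sup_t\|z(t)\|_Z$ are all
$O(\eps^{1/4})$. So for small $\eps$, the function $z$ is well defined and
satisfies \eqref{solution}, and both $z(0)$ and $z_0$ lie in the neighborhood
of Lemma \ref{lem:K}. At these two points $(\Pi u,\alpha,K)$ takes the same
value $(\Pi u_0,\alpha_0,0)$. Hence $z(0)=z_0$.

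Since $z\in C([0,\infty);Z)$, the curves \eqref{para} are continuous in time
with values in $H^2$, the orientations are continuous, and both start from the
given data. By Lemma \ref{lem:time} and Proposition \ref{prop:space}, they are
smooth for $t>0$ and, after the substitution $x\mapsto\ell^\J x$, satisfy
\eqref{decay}. By Lemma \ref{lem:flow} and continuity, they solve
\eqref{eq-curve}--\eqref{bc-end} for every $t>0$.
\end{proof}

\begin{remark}
(i) The tangent $\tau^\J$ stays uniformly close to $\tau_\infty^\J$. Hence
$\Gamma_t^\J$ is a graph contained in a narrow sector with vertex $\vec a(t)$
and axis $-\tau_\infty^\J$, and the triod is embedded for all $t\ge0$.

(ii) The rate is explicit. In the normalization $\sigma(0)=1$, any $\delta>0$
smaller than $\lambda_1$ and than the eigenvalues of $B$ is admissible, with
$\eps$ depending on this choice.
\end{remark}

\end{document}
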